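\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\whp}{\textbf{whp}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\bin}{Bin}

\title{On the trace of random walks on random graphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Frieze, Krivelevich, Michaeli and Peled proved that if
  $p\ge C(\varepsilon)\ln n/n$, then the edges used in the first
  $(1+\varepsilon)n\ln n$ steps of a simple random walk on $G(n,p)$ form, with
  high probability, a Hamiltonian and $\Theta(\ln n)$-connected graph. We give
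  a short elementary proof, by showing that these edges contain a binomial
  random graph which lies above the Hamiltonicity threshold. The only typical
  property of the base graph that we use is the concentration of its degrees.
  The proof needs no mixing times, no eigenvalues and no Hamiltonicity
  criterion for expanders.
\end{abstract}

\section{Introduction}
Hamilton cycles in the binomial random graph $G(n,q)$ are well understood.
P\'osa~\cite{P76} found the order of magnitude of the threshold, and the work
of Korshunov~\cite{Kor76}, Koml\'os and Szemer\'edi~\cite{KS83} and
Bollob\'as~\cite{Bol84} places it at $q=(1+o(1))\ln n/n$. Bollob\'as and
Thomason~\cite{BT85} showed that the vertex connectivity typically equals the
minimum degree. When $q$ exceeds the threshold by a factor $1+\varepsilon$, the
independence of the edges gives Hamiltonicity and logarithmic connectivity in
less than a page.

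A random graph with dependent edges is obtained by running a simple random
walk on a base graph and keeping the edges it uses. This graph is the
\emph{trace} of the walk. It cannot be connected before every vertex has been
visited, which takes at least $(1-o(1))n\ln n$ steps in expectation
(Feige~\cite{F95}). On $G(n,c\ln n/n)$ with $c>1$ fixed, the expected cover
time is typically asymptotic to $c\ln\frac{c}{c-1}\cdot n\ln n$ (Cooper and
Frieze~\cite{CF07}). Frieze, Krivelevich, Michaeli and Peled~\cite{FKMP} proved
that when $c$ is large, $(1+\varepsilon)n\ln n$ steps already make the trace
Hamiltonian and highly connected. The purpose of this paper is to give a
simpler proof of that theorem.

The proof in~\cite{FKMP} first fixes a base graph with six pseudo-random
properties. Bounds on the mixing time and on return probabilities then show
that every vertex is visited $\Omega(\ln n)$ times. From this the trace is
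shown to be an expander, and the Hamilton cycle is supplied by the criterion of
Hefetz, Krivelevich and Szab\'o~\cite{HKS09}. Chen and Wang~\cite{CW26}
recently carried out a shorter version of this plan to prove Hamiltonicity of
the trace on regular spectral expanders. They count visits by spectral methods,
and finish with the deep theorem of Dragani\'c, Montgomery, Munh\'a Correia,
Pokrovskiy and Sudakov~\cite{DMMPS} on Hamilton cycles in expanders. Small
subgraphs of the trace were studied by Krivelevich and Michaeli~\cite{KM17}.

We never fix the base graph. We condition only on the path taken so far, and
ask where the walk goes next from its current position $u$. If $u$ and $v$ have
been visited far fewer than $np$ times, then adding the edge $uv$ to the base
graph can lower the probability of that path only slightly. So $uv$ is still
present with probability at least about $p$, and if present it is taken with
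probability about $1/(np)$. The walk therefore moves to \emph{every} vertex
with probability at least about $1/n$, as it would on the complete graph, and
its alternate steps provide independent uniform edges.

Several ingredients come from earlier work. Averaging over the environment is
a standard device for random walks in random media. The closest precedent we
know for our comparison is due to Goyal, Rademacher and
Vempala~\cite[Lemma~7.1]{GRV09}, who couple the walk on $K_n$ with a process on
a randomly directed $G(n,p)$. Their process has transition probabilities
designed for that purpose, and is not the simple random walk. Adding loops and
keeping alternate steps is how the walk on $K_n$ is treated
in~\cite[Section~5]{FKMP}. Extracting independent samples from a lower bound on
transition probabilities is the classical splitting construction
(see~\cite{Num78}).

\subsection{Notation and terminology}
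All graphs have vertex set $[n]=\{1,\ldots,n\}$. We write $N(A)$ for the set of
vertices outside $A$ with a neighbour in $A$. The graph $G+uv$ is $G$ with the
edge $uv$ added, and equals $G$ if $uv\in G$. A graph on more than $k$ vertices
is \emph{$k$-vertex-connected} if deleting fewer than $k$ vertices always
leaves it connected.

The trace $\Gamma_L^{v_0}(G)$ is the graph of the edges used in the first $L$
steps of a simple random walk on $G$ started at $v_0$. Multiplicities are
ignored, and a walk started at an isolated vertex stays there. We write \whp{}
for ``with probability tending to $1$ as $n\to\infty$'', and take $n$ to be
large in terms of all constants.

\subsection{Our results}
We prove the main theorem of~\cite{FKMP}, which is Theorem~1 there.

\begin{mainthm}[Frieze, Krivelevich, Michaeli and Peled]\label{thm:main}
  Given $\varepsilon>0$, there are $C,\beta>0$ with the following property. Let
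  $C\ln n/n\le p=p(n)\le1$, let $v_0\in[n]$, and let
  $L=\lfloor(1+\varepsilon)n\ln n\rfloor$. Then, \whp{} over the choice of
  $G\sim G(n,p)$, the trace $\Gamma_L^{v_0}(G)$ is Hamiltonian and
  $(\beta\ln n)$-vertex-connected \whp{} over the choice of the walk.
\end{mainthm}

It is a consequence of the following comparison, in which the probability is
taken over the graph and the walk together.

\begin{mainthm}\label{thm:coupling}
  Given $0<\eta<1$, there is $K=K(\eta)$ with the following property. Let
  $K\ln n/n\le p\le1$, let $v_0\in[n]$, and let $L$ be an integer with
  $n\le L\le n^2p/K$. Then $G\sim G(n,p)$ and the walk on it can be coupled
  with $H\sim G\bigl(n,(1-\eta)L/n^2\bigr)$ so that \whp{}
  $H\subseteq\Gamma_L^{v_0}(G)$.
\end{mainthm}

Theorem~\ref{thm:main} follows at once from Theorem~\ref{thm:coupling} and the
classical results on $G(n,q)$. We include a proof of the easy case of those
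results that we need, so the whole argument rests only on basic probability and
P\'osa's rotation lemma.

\subsection{Organization}
Section~\ref{sec:prelim} lists the standard tools. Section~\ref{sec:walk}
proves Theorem~\ref{thm:coupling} and contains everything that concerns the
walk. Section~\ref{sec:ham} treats $G(n,q)$ and deduces
Theorem~\ref{thm:main}. Section~\ref{sec:remarks} discusses the scope of the
method.

\section{Preliminaries}\label{sec:prelim}
We use Chernoff's inequality and the splitting property of the Poisson
distribution.

\begin{theorem}[{\cite[Corollary 2.3]{JLR}}]\label{chernoff}
  If $Z$ is binomial with mean $\mu>0$ and $0<a\le\mu$, then
  $\pr(|Z-\mu|\ge a)\le2e^{-a^2/(3\mu)}$.
\end{theorem}

\begin{claim}\label{poisson}
  Perform $J$ independent trials, where $J$ is Poisson with mean $\mu$ and is
  independent of the outcomes. Suppose that each trial produces at most one
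  edge of $K_n$, and produces each given edge with probability $\rho$. Then the
  graph of the edges produced is distributed as $G(n,1-e^{-\mu\rho})$.
\end{claim}

Indeed, the multiplicities of the edges are independent Poisson variables with
mean $\mu\rho$.

A graph is an \emph{$(R,2)$-expander} if $|N(A)|\ge2|A|$ whenever $|A|\le R$. A
\emph{booster} is a non-edge whose addition makes the graph Hamiltonian or
increases the length of a longest path. The following is the usual form of
P\'osa's lemma~\cite{P76}; see~\cite[Section~2.3]{Kri16} for its short proof.

\begin{lemma}\label{posa}
  For every positive integer $R$, a connected $(R,2)$-expander is either
  Hamiltonian or has at least $(R+1)^2/2$ boosters.
\end{lemma}

\section{Walking on an unexposed random graph}\label{sec:walk}
In this section we prove Theorem~\ref{thm:coupling}. Set
\[
  \delta=\eta/100,\qquad K=20/\delta^2,\qquad M=\delta np.
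\]
The hypotheses give $\delta^2np\ge20\ln n$ and $L/n\le\delta^2np=\delta M$.

Throughout the section $G\sim G(n,p)$ is given a loop at every vertex, and the
loop counts once towards the degree $d_G$. Let $X_0=v_0,X_1,X_2,\ldots$ be the
simple random walk on this looped graph. Erasing its loop steps yields the walk
of the theorem. Hence every non-loop edge $X_{t-1}X_t$ with $t\le L$ belongs to
$\Gamma_L^{v_0}(G)$.

Let $\cD$ be the event that $|d_G(x)-np|\le\delta np$ for all $x\in[n]$. Since
$d_G(x)-1\sim\bin(n-1,p)$, Theorem~\ref{chernoff} with $a=\delta np-1$ gives
\begin{equation}\label{eq:degrees}
  \pr(\cD^c)\le2ne^{-\delta^2np/4}\le2n^{-4}.
\end{equation}

Write $h_t=(X_0,\ldots,X_t)$. A \emph{history} is a sequence
$h=(x_0,\ldots,x_t)$ with $\pr(h_t=h)>0$, and we also write $h$ for the event
$\{h_t=h\}$. We call $h$ \emph{good} if
\begin{description}
  \item[(H1)] no vertex appears in $h$ more than $M$ times, and
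  \item[(H2)] $\pr(\cD^c\mid h)\le1/n$.
\end{description}
These probabilities average over $G$, so being good is a property of the
sequence $h$ alone. A pair $uv$ is \emph{new} for $h$ if $u\ne v$ and $u,v$ are
nowhere consecutive in $h$, in either order.

\subsection{A single step}
\begin{lemma}\label{step}
  Let $h=(x_0,\ldots,x_t)$ be a good history, let $u=x_t$, and let $v\in[n]$.
  Then
  \[
    \frac{1-7\delta}{n}\ \le\ \pr(X_{t+1}=v\mid h)\ \le\
    \begin{cases}
      3/n&\text{if $uv$ is new for $h$,}\\
      3/(np)&\text{otherwise.}
    \end{cases}
  \]
\end{lemma}

\begin{proof}
  Let
  \[
    w(G)=\pr(h\mid G)=\prod_{s=0}^{t-1}\frac{\one[x_sx_{s+1}\in G]}{d_G(x_s)}.
  \]
  The edge $uv$ is present with probability $p$, or $1$ if $u=v$. Conditioned
  on its presence, $G$ has the law of $G+uv$. Therefore
  \begin{equation}\label{eq:add}
    \pr(h,\ X_{t+1}=v)
    =\E\left[\frac{w(G)\,\one[uv\in G]}{d_G(u)}\right]
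    \ge p\,\E\left[\frac{w(G+uv)}{d_{G+uv}(u)}\right].
  \end{equation}
  Adding $uv$ raises the degrees of $u$ and $v$ by at most one, and changes no
  other degree. By (H1), it decreases at most $2M$ factors of $w$. On $\cD$,
  each of these is multiplied by at least $1-2/(np)$. Thus on $\cD$ we have
  \[
    w(G+uv)\ge\Bigl(1-\frac{2}{np}\Bigr)^{2M}w(G)\ge(1-4\delta)\,w(G)
    \qquad\text{and}\qquad d_{G+uv}(u)\le(1+2\delta)np.
  \]
  By (H2), $\E[w(G)\one_{\cD}]=\pr(h,\cD)\ge(1-1/n)\pr(h)$. The right-hand side
  of~\eqref{eq:add} is therefore at least
  \[
    \frac{(1-4\delta)(1-1/n)}{(1+2\delta)n}\,\pr(h)
    \ge\frac{1-7\delta}{n}\,\pr(h),
  \]
  which is the lower bound.

  For the upper bounds, all degrees are at least $np/2$ on $\cD$, so (H2) gives
  \begin{equation}\label{eq:upper}
    \pr(X_{t+1}=v\mid h)\le\frac1n+\frac{2}{np}\,\pr(uv\in G\mid h).
  \end{equation}
  This is always at most $3/(np)$. If $uv$ is new, then adding it changes no
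  numerator in $w$, so $w(G+uv)\le w(G)$ for every $G$. Hence
  $\pr(h,\ uv\in G)=p\,\E[w(G+uv)]\le p\,\pr(h)$, and the right-hand side
  of~\eqref{eq:upper} is at most $3/n$.
\end{proof}

\subsection{Number of visits}
Let $\tau$ be the first $t<L$ for which $h_t$ is not good, and let $\tau=L$ if
there is no such $t$. The event $\{t<\tau\}$ is determined by $h_t$, and
$\tau\ge1$ by~\eqref{eq:degrees}.

\begin{lemma}\label{visits}
  With high probability, $\tau=L$.
\end{lemma}

\begin{proof}
  The random variable $\pr(\cD^c\mid h_t)$ has mean $\pr(\cD^c)$. By Markov's
  inequality and~\eqref{eq:degrees}, the probability that some $h_t$ with $t<L$
  violates (H2) is at most $L\cdot2n^{-3}=o(1)$. It remains to show that \whp{}
  $h_\tau$ satisfies (H1).

  Fix a vertex $v$. For $0\le t<L$ put
  \[
    I_t=\one[t<\tau,\ X_{t+1}=v],\qquad r_t=\E[I_t\mid h_t].
  \]
  Then $v$ appears in $h_\tau$ at most $1+\sum_tI_t$ times. Let $U$ consist of
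  $v$ and the vertices immediately before or after an appearance of $v$ in
  $h_{\tau-1}$. This history is good, so $|U|\le2M+1\le3M$, and $X_t\in U$ for
  at most $3M^2$ times $t<\tau$. At every other time $t<\tau$ the pair $X_tv$
  is new for $h_t$. By Lemma~\ref{step}, we always have
  \[
    \sum_tr_t\le L\cdot\frac3n+3M^2\cdot\frac{3}{np}\le12\delta M.
  \]
  Also $\E[e^{I_t-2r_t}\mid h_t]=(1+(e-1)r_t)e^{-2r_t}\le1$, and successive
  conditioning gives $\E\exp\bigl(\sum_t(I_t-2r_t)\bigr)\le1$. By Markov's
  inequality,
  \[
    \pr\Bigl(1+\sum_tI_t>M\Bigr)\le e^{24\delta M-M+1}\le e^{-M/2}\le n^{-2}.
  \]
  A union bound over $v$ completes the proof.
\end{proof}

\subsection{Independent edges in the trace graph}
\begin{proof}[Proof of Theorem~\ref{thm:coupling}]
  Let $\theta=1-7\delta$. We define $Y_1,Y_2,\ldots\in[n]\cup\{*\}$, using at
  each step fresh randomness independent of $G$ and the walk. If $t<\tau$ and
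  $X_{t+1}=v$, let $Y_{t+1}=v$ with probability
  \[
    \frac{\theta/n}{\pr(X_{t+1}=v\mid h_t)},
  \]
  which is at most $1$ by Lemma~\ref{step}, and let $Y_{t+1}=*$ otherwise. If
  $t\ge\tau$, let $Y_{t+1}$ be a uniformly random vertex with probability
  $\theta$, and $*$ otherwise.

  Given $h_t$, the variables $Y_1,\ldots,Y_t$ are independent of $X_{t+1}$. So
  in both cases $\pr(Y_{t+1}=v\mid h_t,Y_1,\ldots,Y_t)=\theta/n$ for every
  $v\in[n]$. It follows that the $Y_t$ are independent and identically
  distributed. Moreover, $Y_t\in\{X_t,*\}$ for $1\le t\le\tau$.

  Let $J$ be an independent Poisson variable with mean $(1-\delta)L/2$. Let
  $H'$ consist of those pairs $Y_{2i-1}Y_{2i}$, $1\le i\le J$, whose entries
  are two distinct vertices. By Chebyshev's inequality and Lemma~\ref{visits},
  \whp{} $2J\le L=\tau$, and then $H'\subseteq\Gamma_L^{v_0}(G)$.

  Each pair equals a given edge with probability $2\theta^2/n^2$. By
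  Claim~\ref{poisson}, $H'\sim G(n,1-e^{-\lambda})$, where
  $\lambda=(1-\delta)\theta^2L/n^2\le\delta$. Since
  \[
    1-e^{-\lambda}\ge(1-\lambda)\lambda\ge(1-16\delta)\frac{L}{n^2}
    \ge(1-\eta)\frac{L}{n^2},
  \]
  we obtain $H$ by deleting edges of $H'$ independently with a suitable
  probability.
\end{proof}

\section{Hamiltonicity and vertex connectivity}\label{sec:ham}
All that is still needed is the following well-known fact.

\begin{theorem}\label{classical}
  For every $\varepsilon>0$ there is $\beta>0$ such that, for
  $q\ge(1+\varepsilon)\ln n/n$, the graph $G(n,q)$ is \whp{} Hamiltonian and
  $(\beta\ln n)$-vertex-connected.
\end{theorem}

We first use it to finish the proof of the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Take $\eta=\varepsilon/(4+4\varepsilon)$ and $C=(1+\varepsilon)K(\eta)$. Then
  $p$ and $L$ satisfy the hypotheses of Theorem~\ref{thm:coupling}, and
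  $(1-\eta)L/n^2\ge(1+\varepsilon/2)\ln n/n$. Take $\beta$ from
  Theorem~\ref{classical}, applied with $\varepsilon/2$. Let $f(G)$ be the
  probability, given $G$, that the trace fails to be both Hamiltonian and
  $(\beta\ln n)$-vertex-connected. Both properties are preserved by adding
  edges, so the two theorems give $\E f(G)=o(1)$. By Markov's inequality,
  \whp{} $f(G)\le\sqrt{\E f(G)}=o(1)$.
\end{proof}

For completeness we prove Theorem~\ref{classical}, by the standard method of
expansion and sprinkling (see~\cite[Chapter~8]{B01} and~\cite{Kri16}). Let
$\gamma=\min\{\varepsilon/5,1/4\}$ and $q_0=(1+4\gamma)\ln n/n$, and choose
$0<\beta<1$ with $\beta\ln(2e/\beta)\le\gamma$.

\begin{lemma}\label{expansion}
  With high probability, every non-empty vertex set $A$ in $G(n,q_0)$ with
  $|A\cup N(A)|\le3n/4$ satisfies $|N(A)|\ge\max\{2|A|,\beta\ln n\}$.
\end{lemma}

\begin{proof}
  We show that \whp{}
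  \begin{description}
    \item[(E1)] $|N(A)|\ge\beta|A|\ln n$ whenever $|A\cup N(A)|\le\gamma n$;
    \item[(E2)] any two disjoint sets of size at least $\gamma n/3$ are joined
      by an edge.
  \end{description}
  These suffice. A counterexample $A$ to the lemma has $|A|<\gamma n/3$, by
  (E2) applied to $A$ and the complement of $A\cup N(A)$. Hence
  $|A\cup N(A)|\le\gamma n$, and (E1) gives a contradiction.

  Property (E2) fails with probability at most
  $4^ne^{-q_0\gamma^2n^2/9}=o(1)$. For (E1), let $A,S$ be disjoint sets of
  sizes $a\ge1$ and $s$, with $a+s\le\gamma n$. As
  $(1+4\gamma)(1-\gamma)\ge1+2\gamma$,
  \[
    \pr(N(A)=S)\le(aq_0)^s(1-q_0)^{a(1-\gamma)n}\le(aq_0)^sn^{-(1+2\gamma)a}.
  \]
  Put $m=\beta a\ln n$. Then $anq_0\le2m/\beta$, so
  \[
    \sum_{s\le m}\binom ns(aq_0)^s
    \le\Bigl(\frac2\beta\Bigr)^m\sum_{s\le m}\frac{m^s}{s!}
    \le\Bigl(\frac{2e}\beta\Bigr)^m\le n^{\gamma a}.
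  \]
  There are at most $n^a$ choices of $A$, so (E1) fails with probability at
  most $\sum_{a\ge1}n^{-\gamma a}=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classical}]
  Start with $H_0\sim G(n,q_0)$ and add, one at a time, $J$ independent
  uniformly random edges of $K_n$, where $J$ is an independent Poisson variable
  with mean $40n$. By Claim~\ref{poisson}, the result is a binomial random
  graph with edge probability at most $q_0+80/(n-1)\le q$. It is enough to
  prove the theorem for this graph, and we may assume that $H_0$ satisfies the
  conclusion of Lemma~\ref{expansion}.

  Suppose that deleting a set $S$ of fewer than $\beta\ln n$ vertices
  disconnects $H_0$. A smallest remaining component $A$ has $|A|\le n/2$ and
  $N(A)\subseteq S$, contrary to the lemma. So $H_0$ is
  $(\beta\ln n)$-vertex-connected. A set $A$ with $|A|\le n/4$ and
  $|N(A)|<2|A|$ would also contradict the lemma, so $H_0$ is an
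  $(\lfloor n/4\rfloor,2)$-expander.

  By Lemma~\ref{posa}, every non-Hamiltonian graph on $[n]$ containing $H_0$
  has at least $n^2/32$ boosters. Until the graph is Hamiltonian, each added
  edge is thus a booster with conditional probability at least $1/16$. Adding
  $n$ successive boosters forces a Hamilton cycle. The probability of failure
  is therefore at most $\pr(J<32n)+\pr\bigl(\bin(32n,1/16)<n\bigr)=o(1)$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}
Theorem~\ref{thm:coupling} transfers to the trace every increasing property
that $G(n,(1-\eta)L/n^2)$ has \whp{}. This graph has only about $L/2$ edges,
but the factor $1-\eta$ cannot be replaced by a constant larger than $1$.
Indeed, after $(1-\varepsilon)n\ln n$ steps on $K_n$ some vertex is \whp{}
still unvisited, whereas $G(n,c\ln n/n)$ \whp{} has no isolated vertex when
$c>1$.

The argument relies on the randomness of the base graph. Unlike the proofs
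in~\cite{FKMP,CW26}, it does not apply to a prescribed pseudo-random graph. It
would be interesting to know whether the trace on a good spectral expander
contains a binomial random subgraph of that expander with the corresponding
density. The hitting time theorems for $K_n$ in~\cite{FKMP} are separate from
Theorem~\ref{thm:main}, and we have not reproved them: a coupling which
discards a constant fraction of the steps cannot locate an exact hitting time.

\begin{thebibliography}{99}
\small

\bibitem{Bol84} B.~Bollob\'as, \emph{The evolution of sparse graphs}, Graph
Theory and Combinatorics (Cambridge, 1983), Academic Press, 1984, 35--57.

\bibitem{B01} B.~Bollob\'as, \textbf{Random Graphs}, 2nd ed., Cambridge
University Press, 2001.

\bibitem{BT85} B.~Bollob\'as and A.~Thomason, \emph{Random graphs of small
order}, Random Graphs '83, North-Holland, 1985, 47--97.

\bibitem{CW26} Y.~Chen and Y.~Wang, \emph{Note on the trace of random walks on
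pseudorandom graphs}, arXiv:2602.10970 (2026).

\bibitem{CF07} C.~Cooper and A.~Frieze, \emph{The cover time of sparse random
graphs}, Random Structures Algorithms \textbf{30} (2007), 1--16.

\bibitem{DMMPS} N.~Dragani\'c, R.~Montgomery, D.~Munh\'a Correia, A.~Pokrovskiy
and B.~Sudakov, \emph{Hamiltonicity of expanders: optimal bounds and
applications}, arXiv:2402.06603 (2024).

\bibitem{F95} U.~Feige, \emph{A tight lower bound on the cover time for random
walks on graphs}, Random Structures Algorithms \textbf{6} (1995), 433--438.

\bibitem{FKMP} A.~Frieze, M.~Krivelevich, P.~Michaeli and R.~Peled, \emph{On
the trace of random walks on random graphs}, Proc. London Math. Soc.
\textbf{116} (2018), 847--877; arXiv:1508.07355.

\bibitem{GRV09} N.~Goyal, L.~Rademacher and S.~Vempala, \emph{Expanders via
random spanning trees}, Proc. 20th ACM--SIAM Symposium on Discrete Algorithms,
2009; arXiv:0807.1496.

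\bibitem{HKS09} D.~Hefetz, M.~Krivelevich and T.~Szab\'o, \emph{Hamilton cycles
in highly connected and expanding graphs}, Combinatorica \textbf{29} (2009),
547--568.

\bibitem{JLR} S.~Janson, T.~{\L}uczak and A.~Ruci\'nski, \textbf{Random
Graphs}, Wiley, 2000.

\bibitem{KS83} J.~Koml\'os and E.~Szemer\'edi, \emph{Limit distribution for the
existence of Hamiltonian cycles in a random graph}, Discrete Math. \textbf{43}
(1983), 55--63.

\bibitem{Kor76} A.~D.~Korshunov, \emph{Solution of a problem of Erd\H{o}s and
R\'enyi on Hamiltonian cycles in nonoriented graphs}, Soviet Math. Dokl.
\textbf{17} (1976), 760--764.

\bibitem{Kri16} M.~Krivelevich, \emph{Long paths and Hamiltonicity in random
graphs}, Random Graphs, Geometry and Asymptotic Structure, Cambridge University
Press, 2016; arXiv:1507.00205.

\bibitem{KM17} M.~Krivelevich and P.~Michaeli, \emph{Small subgraphs in the
trace of a random walk}, Electron. J. Combin. \textbf{24} (2017), no.~1, P1.28.

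\bibitem{Num78} E.~Nummelin, \emph{A splitting technique for Harris recurrent
Markov chains}, Z. Wahrsch. Verw. Gebiete \textbf{43} (1978), 309--318.

\bibitem{P76} L.~P\'osa, \emph{Hamiltonian circuits in random graphs}, Discrete
Math. \textbf{14} (1976), 359--364.

\end{thebibliography}
\end{document}
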